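\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbf G}
\newcommand{\RR}{\mathbf R}
\newcommand{\TT}{\mathbf T}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hb}{\mathrm{H}_{\mathrm{b}}}
\newcommand{\lw}{L^\infty_{\mathrm{w}*}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\bu}{\bullet}
\newcommand{\vn}{\varnothing}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\minrank}{\operatorname{mink}}
\newcommand{\St}{\operatorname{St}}

\begin{document}
\title[Vanishing below twice the rank]{On the vanishing of bounded cohomology\\ below twice the rank}
\author{Claude}
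\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Monod's theorem that semi-simple groups over arbitrary local fields have no bounded cohomology below twice the rank, for semi-separable coefficients in which no simple factor fixes a vector. The topological study of the Tits building is replaced by a finite sum over one apartment followed by one integral. This yields a dimension shift by the rank, which can be performed twice.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{Motivation}
In the ordinary continuous cohomology of a simple group, non-trivial irreducible unitary representations contribute nothing below the rank~\cite{Borel-Wallach}. N.~Monod~\cite{MonodVT} discovered that bounded cohomology vanishes in a range twice as long. He proved this for a class of coefficients large enough to contain the modules obtained by inducing unitary representations of lattices. Degree two had been studied before by Burger--Monod~\cite{Burger-Monod}, and $\SL_n$ up to the rank in~\cite{MonodMRL}. For recent applications to S-arithmetic groups, see~\cite{MonodFlat}.

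\smallskip

To our knowledge, the proof in~\cite{MonodVT} has remained the only one. Most of it is devoted to an $L^\infty$ version of the Solomon--Tits theorem. The obstacle is that the usual proof of Solomon--Tits removes the Bruhat cells one at a time, and an $L^\infty$ function class sees only the largest cell. The argument of~\cite{MonodVT} therefore treats continuous functions first, following Borel--Serre~\cite{Borel-Serre}, and then develops functional-analytic tools to return to $L^\infty$. Our purpose is to show that the largest cell is all one needs.

\subsection{Semi-simple groups}
Local fields may be Archimedean and may have any characteristic. We write $\hb^\bu$ for continuous bounded cohomology. A \emph{coefficient $G$-module} is the dual of a separable Banach space on which $G$ acts continuously by linear isometries, and a \emph{dual morphism} is a weak-$*$ continuous linear $G$-map. A coefficient module is \emph{semi-separable} if it has an injective dual morphism to a norm-separable coefficient module. Here are Theorems~1.1 and~1.2 of~\cite{MonodVT}.

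\begin{theorem}[Monod]\label{thm:simple}
Let $G=\GG(k)$, where $\GG$ is a connected, simply connected, almost $k$-simple group over a local field $k$. Let $V$ be a continuous unitary $G$-representation or a semi-separable coefficient $G$-module. If $V^G=0$, then $\hb^n(G;V)=0$ for all $n<2\rank_k(\GG)$.
\end{theorem}

More generally, let $G$ be a finite product of groups of rational points of connected, simply connected, semi-simple groups over local fields, which may vary with the factor. A simply connected group is the direct product of its almost simple factors. We can thus write
$$G=G_1\times\cdots\times G_\ell,\qquad G_i=\GG_i(k_i),$$
with each $G_i$ as in Theorem~\ref{thm:simple}. Let $\rank(G)$ be the sum, and $\minrank(G)$ the minimum, of the numbers $\rank_{k_i}(\GG_i)$.

\begin{theorem}[Monod]\label{thm:main}
Let $V$ be a semi-separable coefficient module for $G$.
\begin{itemize}
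\item[(i)] If $V^{G_i}=0$ for every $i$, then $\hb^n(G;V)=0$ for all $n<2\rank(G)$.
\item[(ii)] If $V^G=0$, then $\hb^n(G;V)=0$ for all $n<2\minrank(G)$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:simple} is the case $\ell=1$. (A unitary representation may be assumed separable, since every continuous cochain ranges in a separable subrepresentation.) Uniformly bounded modules are covered too, by renorming the preduals.

\subsection{Comments on the proof}
Let $r$ be the rank and $P$ a minimal parabolic subgroup. The spaces $\lw(G/Q;V)$, for parabolic subgroups $Q\supseteq P$, form a complex of length $r$ running from $V$ to $\lw(G/P;V)$. We contract it below the top degree by a single formula, namely~\eqref{eq:h}. Call $\St V$ the cokernel at the top. If the radicals of the proper parabolic subgroups fix no vector of $V$, it follows that
$$\hb^n(G;V)\ \cong\ \hb^{n-r}(G;\St V).$$
In the situation of~(i), the Mautner phenomenon shows that this hypothesis holds for $V$ and again for $\St V$; whence the bound $2r$. The argument is indifferent to an additional direct factor in $G$, and so it gives~(ii) as well.

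\smallskip

Several parts of~\cite{MonodVT} thereby become unnecessary: the continuous cohomology of topologised complexes, with excision and Dugundji's extension theorem (\S2.1 there); the filtration of the building by closed unions of Bruhat cells (\S2.2); Cohen factorisation and the exactness of the functor of continuous vectors (\S3.2); the building of $G\times G$ and the cohomology of intersections of parabolic subgroups (\S4.1); and the separate resolution for products (\S4.2). No result of~\cite{MonodVT} is used. Besides textbook analysis, we quote only the structure theory listed in Section~\ref{sec:notation} and the four general facts of Section~\ref{sec:background}.

\smallskip

Several ideas of~\cite{MonodVT} do remain: the complex itself, the use of amenable radicals and of the Mautner phenomenon to make its terms acyclic, the gain of a factor two from opposite parabolic subgroups, and the filtration by fixed subspaces in~(ii). The contraction is inspired by M.~Gromov's proof that finite spherical buildings are coboundary expanders~\cite{Gromov}, as presented by Lubotzky--Meshulam--Mozes~\cite{LMM}, in which one averages cones drawn inside apartments; Lemma~\ref{lemma:cone} is the same acyclic carrier construction as in~\cite[\S2]{LMM}. Random cones were applied to $L^\infty$-cochains by De~la~Cruz Mengual--Hartnick~\cite{DH} for symplectic Stiefel complexes. For bounded contractions in the setting of discrete buildings, see Kastenholz--Sroka~\cite{KS} and Monod~\cite{MonodFlat}. What we add is the operator of Lemma~\ref{lemma:average}, which makes such cones act on function classes for all groups at once, and the observation that the shift can be repeated (Lemma~\ref{lemma:again}).

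\section{A contracting homotopy}

\subsection{Notation}\label{sec:notation}
From now on we allow one more factor:
$$G=G_0\times G_1\times\cdots\times G_\ell,$$
where $G_1,\ldots,G_\ell$ are as above and $G_0$ is any locally compact second countable group. The factor $G_0$ has no roots and lies in every parabolic subgroup. It will be non-trivial only in the proof of Theorem~\ref{thm:main}~(ii). Set $r=\sum_{i\geq1}\rank_{k_i}(\GG_i)$. There is nothing to prove when $r=0$, so we assume $r\geq 1$.

Choose a maximal $k_i$-split torus $\TT_i$ in each $\GG_i$. Let $Z$ (respectively $N$) be the product of $G_0$ with the groups of rational points of the centralisers (respectively normalisers) of these tori. The group $N$ acts through the Weyl group on the $r$-dimensional space $E=\bigoplus_i X_*(\TT_i)\otimes\RR$ spanned by the cocharacters. The relative roots of the $\GG_i$ are linear forms on $E$. Fix a system $S$ of simple roots; it is a basis of $E^*$. Let $X_a<G$ be the root group of a root $a$. For $\xi\in E$ we put
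\begin{equation}\label{eq:P}
P(\xi)=\big\langle Z,\ X_a : a(\xi)\geq0\big\rangle,\qquad\text{so that}\quad wP(\xi)w^{-1}=P(w\xi)\quad(w\in N).
\end{equation}
The \emph{standard parabolic subgroup} $P_I$ attached to $I\se S$ is $P(\xi)$, for any $\xi$ at which the roots in $I$ vanish and those in $S\sm I$ are positive. These groups are closed and increase with $I$ from $P=P_\vn$ to $P_S=G$. Let $U^-$ be the closed subgroup generated by the $X_a$ with $a$ negative. We use the following standard facts, for which we refer to~\cite[\S\S3--5]{Borel-Tits65} and~\cite[Chap.~I]{Margulis}.

\begin{itemize}
\item[(G1)] \emph{The big cell.} Multiplication maps $U^-\times P$ homeomorphically onto an open subset of $G$ whose complement is Haar-null.

\item[(G2)] The group $U^-\cap P_I$ is generated by the $X_a$, where $a$ ranges over the negative roots in the span of $I$.

\item[(G3)] \emph{Levi decomposition.} Let $s\in S$ be a root of $\GG_i$. Let $U_s^+$ and $U_s^-$ be generated by the $X_a$ such that the coefficient of $s$ in $a$ is positive, respectively negative. They are closed nilpotent groups, and for the standard Levi subgroup $L_s$ one has topological decompositions
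$$P_{S\sm\{s\}}=L_s\ltimes U_s^+,\qquad U^-=(U^-\cap L_s)\ltimes U_s^-.$$
Take a cocharacter $\lambda$ of $\TT_i$ at which $s$ is positive and all other simple roots vanish, and fix $t_s=\lambda(c)$ with $0<|c|<1$. Then $t_s\in Z$ generates a discrete central subgroup of $L_s$, and $t_s^m u t_s^{-m}\to e$ as $m\to\pm\infty$ for all $u\in U_s^\pm$.

\item[(G4)] The groups $U_s^+$ and $U_s^-$ together generate $G_i$. (This uses simple connectedness; see~\cite[\S6]{Borel-Tits73} and~\cite[I.1.5.4, I.2.3.1]{Margulis}.)
\end{itemize}

\noindent
By~(G3), the groups
$$R_s^\pm=\langle t_s\rangle\ltimes U_s^\pm$$
are soluble, and $R_s^+$ is a closed normal subgroup of $P_I$ whenever $s\notin I$.

\subsection{Cones in an apartment}
Let $\Sigma$ be the unit sphere of an $N$-invariant inner product on $E$. The kernels of the roots triangulate it as a finite simplicial complex, the Coxeter complex. For $I\se S$, consider the simplex and the subcomplex
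\begin{align*}
\sigma_I&=\{\xi\in\Sigma : s(\xi)=0\ \ \forall\, s\in I,\quad s(\xi)\geq0\ \ \forall\, s\in S\sm I\},\\
\Sigma_I&=\{\xi\in\Sigma : s(\xi)\leq0\ \ \forall\, s\in I\}.
\end{align*}
Thus $\sigma_I\se\Sigma_I$, and $\Sigma_J\se\Sigma_I$ if $J\supseteq I$. The simplex $\sigma_I$ has $|S\sm I|$ vertices, and its faces are the $\sigma_J$ with $J\supseteq I$. Every simplex of $\Sigma$ is an $N$-translate of exactly one $\sigma_I$. The stabiliser of $\sigma_I$ in $N$ fixes $\sigma_I$ pointwise and is contained in $P_I$. In particular we can orient the simplices $N$-invariantly. We work with augmented integral chains, so that the empty simplex $\sigma_S$ is included.

\begin{lemma}\label{lemma:cone}
One can assign to each $\sigma_I$ with $I\neq\vn$ a chain $z(\sigma_I)$, of dimension one higher and supported in $\Sigma_I$, such that the linear extension of $z$ satisfies
$$\partial z(\sigma_I)+z(\partial\sigma_I)=\sigma_I.$$
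\end{lemma}

\begin{proof}
Pick $\xi_0\in\Sigma$ at which all simple roots are negative. If $I\neq\vn$, the segment from a point of $\Sigma_I$ to $\xi_0$ misses the origin and projects radially into $\Sigma_I$. Hence $\Sigma_I$ is contractible.

Now argue by induction on $|S\sm I|$, starting with $\partial\sigma_S=0$. The chain $\sigma_I-z(\partial\sigma_I)$ is already defined and is supported in $\Sigma_I$. Its boundary is $\partial\sigma_I-\partial z(\partial\sigma_I)=z(\partial\partial\sigma_I)=0$. It therefore bounds a chain of $\Sigma_I$, which we take as $z(\sigma_I)$.
\end{proof}

\subsection{Averaging}
Let $V$ be the dual of a separable Banach space and let $M=\lw(G;V)$ be the space of classes of bounded weak-$*$ measurable maps. Write $(\varrho(g)\varphi)(x)=\varphi(xg)$. For a closed subgroup $H<G$, the space $M^H$ of $\varrho(H)$-fixed classes is $\lw(G/H;V)$, where $G/H$ carries its invariant measure class.

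\begin{lemma}\label{lemma:average}
There is a linear operator $A\colon M\to M$ of norm at most one which is the identity on $M^P$ and maps $M^{U^-\cap P_I}$ into $M^{P_I}$ for every $I\se S$.
\end{lemma}

\begin{proof}
Define a Borel map $u\colon G\to U^-$ by $u(y)P=yP$ for $y$ in the big cell $U^-P$, and by $u(y)=e$ elsewhere. Let $\mu$ be a probability measure on $G$ equivalent to Haar measure. For a bounded weak-$*$ Borel map $\varphi$, consider the weak-$*$ integral
$$(A\varphi)(x)=\int_G\varphi\big(g\,u(g^{-1}x)\big)\,d\mu(g).$$
Suppose that $\varphi$ vanishes almost everywhere. Then, for each $y$, we have $\varphi(g\,u(y))=0$ for almost every $g$. By Fubini's theorem and the substitution $x=gy$, the integrand vanishes for almost every $(g,x)$. Thus $A$ is well defined on $M$, and $\|A\|\leq1$.

Given $x$, the point $g^{-1}x$ lies in the big cell for almost every $g$, and then $g\,u(g^{-1}x)\in xP$. Hence $A\varphi=\varphi$ if $\varphi$ factors through $G/P$.

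Given $x$ and $x'\in xP_I$, for almost every $g$ the elements $u(g^{-1}x)$ and $u(g^{-1}x')$ of $U^-$ both lie in $g^{-1}xP_I$. They then differ on the right by an element of $U^-\cap P_I$. Hence $A\varphi(x)=A\varphi(x')$ if $\varphi$ factors through $G/(U^-\cap P_I)$.
\end{proof}

\subsection{The homotopy}
For $0\leq p\leq r$, set
$$C^p\ =\ \bigoplus_{|S\sm I|=p}M^{P_I}\ =\ \bigoplus_{|S\sm I|=p}\lw(G/P_I;V),$$
and let $C^{-1}=0$. Thus $C^0=V$ and $C^r=\lw(G/P;V)$. We regard $f\in C^p$ as an $M$-valued cochain on the simplex $\sigma_\vn$, its component of index $I$ being $f(\sigma_I)\in M^{P_I}$. The formula $df=f\circ\partial$ makes $C^\bu$ a complex. The components of $d$ are, up to sign, the inclusions $M^{P_{I\cup\{s\}}}\se M^{P_I}$. The following is a split form of~\cite[3.9]{MonodVT}.

\begin{theorem}\label{thm:homotopy}
There are bounded operators $h\colon C^p\to C^{p-1}$ $(0\leq p\leq r)$ such that $hd+dh=\id$ on $C^p$ for all $p<r$. In particular, the sequence
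$$0\lra C^0\lra C^1\lra\cdots\lra C^r$$
is exact and all its maps have closed range.
\end{theorem}

\begin{proof}
Extend $f\in C^p$ to an $M$-valued cochain $\widehat f$ on all of $\Sigma$ by
$$\widehat f(w\sigma_I)=\varrho(w)f(\sigma_I)\qquad(w\in N).$$
This is well defined because the stabiliser of $\sigma_I$ lies in $P_I$. By equivariance, $\widehat{df}=\widehat f\circ\partial$.

If $\xi$ is an interior point of a simplex $\tau$, then $\widehat f(\tau)$ is fixed by $P(\xi)$, in view of~\eqref{eq:P}. If moreover $\tau\se\Sigma_I$, then $a(\xi)\geq0$ for every negative root $a$ in the span of $I$, and so $P(\xi)$ contains $U^-\cap P_I$ by~(G2). Therefore $\widehat f$ maps all chains supported in $\Sigma_I$ into $M^{U^-\cap P_I}$. By the two lemmas,
\begin{equation}\label{eq:h}
hf\ =\ A\circ\widehat f\circ z
\end{equation}
thus belongs to $C^{p-1}$; it is understood that $h=0$ on $C^0$. The operator $h$ is bounded since $z$ involves finitely many simplices. If $p<r$, every $I$ with $|S\sm I|=p$ is non-empty, and
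$$(hdf+dhf)(\sigma_I)=A\Big(\widehat f\big(\partial z(\sigma_I)+z(\partial\sigma_I)\big)\Big)=A\big(f(\sigma_I)\big)=f(\sigma_I)$$
because $f(\sigma_I)\in M^P$. Finally, it follows that $dhd=d$ on $C^p$, so that $dC^p$ is the kernel of $\id-dh$ in $C^{p+1}$ and is closed.
\end{proof}

\section{Complements on coefficient modules}

\subsection{Background}\label{sec:background}
Weak-$*$ closed submodules of coefficient modules, and the quotients by them, are coefficient modules. If $V$ is a coefficient $G$-module and $H<G$ is closed, then $\lw(G/H;V)$ is a coefficient $G$-module for $(gf)(x)=g\cdot f(g^{-1}x)$. We agree that $\hb^n=0$ for $n<0$. The following facts hold for all locally compact second countable groups and all coefficient modules.

\begin{itemize}
\item[(B1)] A short exact sequence of dual morphisms induces a long exact sequence in bounded cohomology~\cite[8.2.1(ii)]{MonodLNM}.
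\item[(B2)] For $H<G$ closed, $\hb^\bu(G;\lw(G/H;V))\cong\hb^\bu(H;V)$~\cite[10.1.2(v), 10.1.3]{MonodLNM}.
\item[(B3)] For $R\lhd H$ closed and amenable, $\hb^\bu(H;V)\cong\hb^\bu(H;V^R)$~\cite[8.5.3]{MonodLNM}.
\item[(B4)] In a norm-separable coefficient module, all orbit maps are norm-continuous~\cite[3.3.2]{MonodLNM}.
\end{itemize}

\subsection{Fixed vectors}
We recall two classical arguments. The first is Mautner's (compare~\cite[II.3]{Margulis} and~\cite[3.15]{MonodVT}); it is our only use of semi-separability.

\begin{lemma}\label{lemma:mautner}
Let $V$ be a semi-separable coefficient $G$-module and let $s\in S$ be a root of $\GG_i$. Then every $t_s$-fixed vector $v\in V$ is fixed by $G_i$.
\end{lemma}

\begin{proof}
By injecting $V$ into a separable coefficient module and using~(B4), we may assume that the orbit map of $v$ is continuous. For $u\in U_s^\pm$, the number $\|uv-v\|$ equals $\|t_s^mut_s^{-m}v-v\|$, which tends to zero as $m\to\pm\infty$ by~(G3). So $uv=v$, and~(G4) concludes.
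\end{proof}

\begin{lemma}\label{lemma:lift}
Let $V\to V'$ be a surjective dual morphism of coefficient $G$-modules and let $R<G$ be soluble. Then every $R$-fixed vector of $V'$ has an $R$-fixed preimage.
\end{lemma}

\begin{proof}
The preimages lying in a sufficiently large closed ball around zero form a non-empty, convex, weak-$*$ compact, $R$-invariant set. Apply the Markov--Kakutani theorem along the derived series of $R$.
\end{proof}

\section{Vanishing}

\subsection{Shifting twice}
We keep the notation of Section~\ref{sec:notation}. Both parts of Theorem~\ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:general}
Let $V$ be any coefficient $G$-module such that $V^{t_s}=0$ for all $s\in S$. Then $\hb^n(G;V)=0$ for all $n<2r$.
\end{theorem}

When $V$ is a coefficient $G$-module, so are the spaces $C^p$, and the maps $d$ are dual morphisms. Their ranges are norm-closed by Theorem~\ref{thm:homotopy}, hence weak-$*$ closed by the closed range theorem. The quotients $D^p=C^p/dC^{p-1}$ are therefore coefficient modules. The first is $D^0=V$. The last is a version of the Steinberg module:
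$$\St V\ =\ D^r\ =\ \lw(G/P;V)\Big/\sum_{s\in S}\lw(G/P_{\{s\}};V).$$

\begin{proposition}\label{prop:shift}
If $V^{R_s^+}=0$ for all $s\in S$, then $\hb^n(G;V)\cong\hb^{n-r}(G;\St V)$ for all $n\in\ZZ$. In particular, $\hb^n(G;V)=0$ for $n<r$.
\end{proposition}

\begin{proof}
Given $I\neq S$, choose $s\notin I$. Then~(B2) and~(B3) give
$$\hb^\bu\big(G;\lw(G/P_I;V)\big)\ \cong\ \hb^\bu(P_I;V)\ \cong\ \hb^\bu(P_I;V^{R_s^+})\ =\ 0.$$
Hence $\hb^\bu(G;C^p)$ vanishes in all degrees, zero included, for $1\leq p\leq r$. For these $p$, Theorem~\ref{thm:homotopy} provides exact sequences
$$0\lra D^{p-1}\xrightarrow{\ d\ }C^p\lra D^p\lra0.$$
By~(B1), we obtain $\hb^m(G;D^{p-1})\cong\hb^{m-1}(G;D^p)$ for all $m\in\ZZ$. Compose these $r$ isomorphisms.
\end{proof}

\begin{lemma}\label{lemma:again}
If $V^{t_s}=0$, then $(\St V)^{R_s^-}=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:lift}, it suffices to show that any $R_s^-$-fixed $f\in\lw(G/P;V)$ is zero. By~(G1), the map $u\mapsto uP$ identifies $U^-$ with a conull subset of $G/P$. The measure class induced on $U^-$ is translation-invariant, so it is the Haar class. Define $F\in\lw(U^-;V)$ by $F(u)=u^{-1}\cdot f(uP)$. As $t_s\in P$, the invariance of $f$ means that
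$$F(yu)=F(u)\quad(y\in U_s^-)\qquad\text{and}\qquad F(t_sut_s^{-1})=t_s\cdot F(u)$$
as classes of functions of $u$. By the first identity, $F$ descends to the group $U^-/U_s^-$. Conjugation by $t_s$ is trivial on this group by~(G3). The second identity therefore says that $F(u)\in V^{t_s}=0$ for almost every $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $t_s\in R_s^+$, Proposition~\ref{prop:shift} gives $\hb^n(G;V)\cong\hb^{n-r}(G;\St V)$. Now $-S$ is also a system of simple roots, and passing to it, with $t_{-s}=t_s^{-1}$, exchanges $R_s^+$ and $R_s^-$. By Lemma~\ref{lemma:again}, Proposition~\ref{prop:shift} for $-S$ applies to the coefficient module $\St V$. Hence $\hb^{n-r}(G;\St V)=0$ whenever $n-r<r$.
\end{proof}

\subsection{Semi-simple groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
By Lemma~\ref{lemma:mautner}, we have $V^{t_s}=0$ for all $s\in S$. Apply Theorem~\ref{thm:general} with $G_0$ trivial.
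\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Let $0\leq n<2\minrank(G)$; in particular, all factors have positive rank. The spaces $V_i=V^{G_1\cdots G_i}$ form a chain
$$V=V_0\supseteq V_1\supseteq\cdots\supseteq V_\ell=0$$
of weak-$*$ closed $G$-submodules. Let $s$ be a simple root of $\GG_i$. By Lemma~\ref{lemma:lift}, a $t_s$-fixed vector of $V_{i-1}/V_i$ has a $t_s$-fixed preimage in $V_{i-1}$. This preimage lies in $V_i$ by Lemma~\ref{lemma:mautner}. Thus $(V_{i-1}/V_i)^{t_s}=0$.

Apply Theorem~\ref{thm:general} with $G_i$ as the only algebraic factor and the product of all the others as $G_0$. Since $n<2\rank_{k_i}(\GG_i)$, it gives $\hb^n(G;V_{i-1}/V_i)=0$. By~(B1), the map $\hb^n(G;V_i)\to\hb^n(G;V_{i-1})$ is therefore onto for every $i$. As $V_\ell=0$, we conclude that $\hb^n(G;V)=0$.
\end{proof}

\section{Further considerations}

We close with an illustration, which is not needed for the proof. Geometrically, formula~\eqref{eq:h} picks a chamber at random, cones a simplex off towards it inside an apartment containing both, and takes the expectation.

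For $G=\SL_2(k)$, the map $h\colon C^1\to C^0$ is simply integration over the projective line. For $G=\SL_3(k)$, an element of $C^1$ is a pair $(\varphi,\psi)$ of functions on the points and on the lines of the projective plane. Its coboundary is the function $\psi(l)-\varphi(p)$ on flags $(p,l)$. Let $(p_0,l_0)$ be a random flag and write $\mathbf E$ for the expectation. For a suitable choice of $z$, one has $h(\varphi,\psi)=\mathbf E\,\varphi(p_0)$, and for $f\in C^2$ the two components of $hf$ are
\begin{align*}
p&\longmapsto\mathbf E\big[f(p_0,\overline{pp_0})-f(p,\overline{pp_0})\big],\\
l&\longmapsto\mathbf E\big[f(l\cap l_0,l)-f(l\cap l_0,l_0)+f(p_0,l_0)\big].
\end{align*}
If $p_0$ were fixed, the flags $(p_0,\overline{pp_0})$ would fill only a small Bruhat cell, on which the class $f$ has no meaning. When $p_0$ varies as well, they are generic. This is why the small cells never have to be examined.

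\begin{thebibliography}{99}

\bibitem{Borel-Serre}
A.~Borel and J.-P.~Serre, \emph{Cohomologie d'immeubles et de groupes S-arithm\'etiques}, Topology \textbf{15} (1976), 211--232.

\bibitem{Borel-Tits65}
A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem{Borel-Tits73}
A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. (2) \textbf{97} (1973), 499--571.

\bibitem{Borel-Wallach}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Math. Surveys Monogr. 67, Amer. Math. Soc., 2000.

\bibitem{Burger-Monod}
M.~Burger and N.~Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002), 219--280.

\bibitem{DH}
C.~De~la~Cruz Mengual and T.~Hartnick, \emph{Stability in bounded cohomology for classical groups, I: The symplectic case}, arXiv:1902.01383.

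\bibitem{Gromov}
M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry}, Geom. Funct. Anal. \textbf{20} (2010), 416--526.

\bibitem{KS}
T.~Kastenholz and R.~J.~Sroka, \emph{Simplicial bounded cohomology and stability}, arXiv:2309.05024.

\bibitem{LMM}
A.~Lubotzky, R.~Meshulam and S.~Mozes, \emph{Expansion of building-like complexes}, Groups Geom. Dyn. \textbf{10} (2016), 155--175; arXiv:1407.6303.

\bibitem{Margulis}
G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{MonodLNM}
N.~Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.

\bibitem{MonodMRL}
N.~Monod, \emph{Vanishing up to the rank in bounded cohomology}, Math. Res. Lett. \textbf{14} (2007), 681--687.

\bibitem{MonodVT}
N.~Monod, \emph{On the bounded cohomology of semi-simple groups, S-arithmetic groups and products}, J. Reine Angew. Math. \textbf{640} (2010), 167--202; arXiv:0710.5361.

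\bibitem{MonodFlat}
N.~Monod, \emph{Flatmates and the bounded cohomology of algebraic groups}, arXiv:2407.01709.

\end{thebibliography}
\end{document}
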